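\documentclass[10pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{titlesec}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\labelenumi}{\roman{enumi})}

\titleformat{\section}[hang]{\normalfont\filright\large}{\thesection. }{0pt}{\upshape\bfseries}
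\titleformat{\subsection}[hang]{\itshape}{\thesubsection \ - }{0pt}{}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{On the absence of exceptional primes for almost all Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost all Siegel cusp eigenforms of a given genus $n$ and weight $k>n+1$, ordered by principal level, have no exceptional primes: their residual Galois representations have large image at every prime, including $2$ and the primes dividing the level. The same holds for the cohomological cuspidal representations of $\GSp(2n)$ and $\SO(2n+1)$ of any fixed weight. For $\GSp(4)$ the proportion of exceptions of level at most $X$ is $O((\log X)^{-1/2+\varepsilon})$. The proof rests on a criterion for large image, valid for every simple group, in terms of the Weyl group elements determined by tame ramification.
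\end{abstract}

\section*{Introduction}

A newform $f$ of weight at least $2$ gives, for each prime $\lambda$ of its coefficient field, a two-dimensional representation $\overline{\rho}_\lambda$ of $G_\Q$ over a finite field. The prime $\lambda$ is called \emph{exceptional} unless the projective image of $\overline{\rho}_\lambda$ has the form $\PSL(2,\F_q)$ or $\PGL(2,\F_q)$, with $q$ a power of the residue characteristic. A form without complex multiplication has only finitely many exceptional primes \cite{Rib}, and one may ask how often it has none. For elliptic curves over $\Q$, ordered by height, Duke \cite{Du} showed that the mod $\ell$ representations are almost always surjective for every $\ell$. His proof sieves the coefficients of a Weierstrass equation. Automorphic forms have no such parameters, and their coefficient fields are unbounded.

For genuine cohomological representations of $\GSp(4)$, the exceptional primes were studied by Dieulefait \cite{Di} and shown to have density zero by Dieulefait and Zenteno \cite{DZ}. Their finiteness is due to Weiss \cite{We}; see also \cite{KKW}. In higher rank there are irreducibility and large image theorems, under various restrictions, for sets of primes of density one or with finite complement \cite{Hui, FW, Dai, Ze}. Forms with \emph{no} exceptional prime have been obtained by special constructions, in \cite{DW, Hat} for $\GL(2)$ and in \cite{DZ} for $\GSp(4)$. Following \cite{KW, KLS}, these prescribe supercuspidal components at auxiliary primes subject to many splitting conditions. A construction of this kind in dimension $2n$ is given in \cite{ADSW}, for a set of primes of density one.

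In this paper we show that having no exceptional prime is the typical behaviour, in every rank. Let $G$ be $\GSp(2n)$, $\Sp(2n)$ or the split group $\SO(2n+1)$, and fix a cohomological weight. Let $n_N(\cA)$ be the number of cuspidal eigenforms of this weight and of principal level $N$, and let $n_N(\cE)$ count those with at least one exceptional prime. We prove (Theorem \ref{main}) that
\[
\frac{\sum_{N\leq X} n_N(\cE)}{\sum_{N\leq X} n_N(\cA)}\ll_\varepsilon (\log X)^{-\delta+\varepsilon},
\]
where $\delta>0$ is an explicit invariant of the Weyl group. For $\GSp(4)$ it is $1/2$. In that case almost every form has projective image $\PSp(4,\F_q)$ or $\PGSp(4,\F_q)$ at all primes, where \cite{DZ} produced infinitely many such forms. For $\SO(2n+1)$ we obtain in particular that almost all the associated $2n$-dimensional compatible systems are residually irreducible at every prime. The proof applies unchanged to any split simple group with discrete series for which the expected Galois representations exist.

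The idea is the following. At a typical prime $p$ dividing the level, inertia generates a subgroup of a maximal torus of the dual group, and this subgroup remains in general position modulo every prime $\ell\neq p$. Frobenius acts on the torus through an element $w_p$ of the Weyl group, and these elements behave like independent random variables. By a theorem of Larsen and Pink \cite{LP}, a small residual image lies in a proper algebraic subgroup of bounded complexity. We show that such a subgroup either confines the $w_p$ to the conjugates of a proper subgroup of the Weyl group, or makes one of their sign characters agree with a quadratic Dirichlet character of restricted conductor. Both events are rare, and they can be described without reference to $\ell$. This is what allows us to treat all primes at once.

Several ingredients have antecedents. Tame parameters are used to force large image in \cite{KW, KLS}, and maximal tori and their Weyl groups are used to recognize large subgroups in \cite{Lar, PR}. Our treatment of inertia at $\ell$ is Serre's inertial torus argument \cite{Se}; compare \cite{ADW}. The exclusion of the Suzuki and Ree groups extends the use of the prime $281$ in \cite{DZ}.

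The result is statistical. It does not prove the finiteness of the exceptional set for every individual form, and it says nothing at prime level. For the existence of the Galois representations we rely on Arthur's classification; see Remark \ref{arthur}.

\subsection*{Notation}
We write $I_p\subset G_{\Q_p}\subset G_\Q$ for inertia and decomposition groups at $p$. Throughout, $G$ is a split connected reductive group over $\Z$ with irreducible root system and Weyl group $W$. We assume $-1\in W$, which means that $G(\R)$ has discrete series. Let $\widehat{T}$ be a maximal torus of the dual group $\widehat{G}$. We denote by $H$ the adjoint group of $\widehat{G}$, split over $\Z$, and by $T$ the image of $\widehat{T}$ in $H$. Thus $H=\SO(2n+1)$ for $G=\Sp(2n)$ or $\GSp(2n)$, and $H=\PGSp(2n)$ for $G=\SO(2n+1)$. We put $e=|W|$ and
\[
\delta=\min_{W'\subsetneq W}\ \frac{1}{e}\,\#\{w\in W : w \text{ is not conjugate to an element of } W'\},
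\]
the minimum being over proper subgroups. A finite group is not the union of the conjugates of a proper subgroup, so $\delta>0$. The kernel of the sign character shows that $\delta\leq 1/2$. For $\GSp(4)$ the group $W$ has order $8$, so each proper subgroup lies in a normal subgroup of index $2$, and $\delta=1/2$.

Finally, $K(N)$ is the kernel of $G(\widehat{\Z})\to G(\Z/N)$, and $p\,\Vert\, N$ means that $p\mid N$ and $p^2\nmid N$. Implied constants may depend on $G$, on the weight and on the small parameters $\varepsilon,\eta$.

\section{Cohomological automorphic representations and their types}\label{s1}

Fix an irreducible algebraic representation $\xi$ of $G$. Let $K_\infty$ be the product of a maximal connected compact subgroup of $G(\R)$ with the identity component of the centre. Let $\cA$ be the set of cuspidal automorphic representations $\pi=\pi_\infty\otimes\pi_f$ of $G(\A)$ such that $H^*(\mathfrak{g},K_\infty;\pi_\infty\otimes\xi)\neq 0$. For $\cB\subset\cA$ we put
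\[
n_N(\cB)=\sum_{\pi\in\cB} m(\pi)\dim \pi_f^{K(N)},
\]
where $m(\pi)$ is the cuspidal multiplicity. This counts the members of a Hecke eigenbasis of level $N$ that belong to $\cB$.

A \emph{type} of level $N$ is an irreducible complex representation $\tau=\bigotimes_{p\mid N}\tau_p$ of $G(\Z/N)$. The Plancherel measure $\mu_N(\tau)=(\dim\tau)^2/|G(\Z/N)|$ is a probability measure on types, for which the components $\tau_p$ are independent.

\begin{prop}\label{count}
There are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item Let $\cT$ be a set of types of level $N$. If every constituent of $\pi_f^{K(N)}$ lies in $\cT$ for every $\pi\in\cB$, then $n_N(\cB)\leq C\,|G(\Z/N)|\,\mu_N(\cT)$.
\item Let $\cT_0$ be the set of types such that $\tau_p$ is non-cuspidal for every $p\,\Vert\, N$. If $N\geq 3$, then $n_N(\cA)\geq |G(\Z/N)|\,(c-C\mu_N(\cT_0))$.
\end{enumerate}
\end{prop}

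\begin{proof}
Let $S_N=G(\Q)\backslash G(\A)/K(N)K_\infty$. For $N\geq3$ the group $K(N)$ is neat, and $S_{NN'}\to S_N$ is a Galois covering with group $K(N)/K(NN')$. The space $S_3$ has the homotopy type of a finite complex \cite{BS}. Hence $H^*(S_{3N},\xi)$ is computed by a complex of free $\C[K(3)/K(3N)]$-modules whose total rank $C_1$ is independent of $N$. The multiplicity of a type $\tau$ in $H^*(S_N,\xi)$ is therefore at most
\begin{equation}\label{mult}
\dim\Hom_{K(3)}(\tau,H^*(S_{3N},\xi))\leq C_1\dim\tau .
\end{equation}
By \cite{Fr, FS}, $H^*(S_N,\xi)$ is the direct sum of its cuspidal part
\[
\bigoplus_{\pi\in\cA} m(\pi)\,H^*(\mathfrak{g},K_\infty;\pi_\infty\otimes\xi)\otimes\pi_f^{K(N)}
\]
and of its Eisenstein part. Together with (\ref{mult}) this gives $i)$.

The Eisenstein part is built from subquotients of representations induced from proper parabolic subgroups, so all its types lie in $\cT_0$. By (\ref{mult}) its dimension is at most $C_1|G(\Z/N)|\mu_N(\cT_0)$. For $N\geq3$ the Euler characteristic of $H^*(S_N,\xi)$ is $c_1|G(\Z/N)|$, with $c_1$ independent of $N$, and $c_1\neq0$ because $G(\R)$ has discrete series \cite{Har}. So the cuspidal part has dimension at least $|G(\Z/N)|(|c_1|-C_1\mu_N(\cT_0))$. Only finitely many $\pi_\infty$ occur, and $ii)$ follows.
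\end{proof}

Most types of prime level $p$ are Deligne--Lusztig representations \cite{DL}. For $w\in W$, let $T_w$ be the corresponding maximal torus of $G_{\F_p}$. The characters of $T_w(\F_p)$ are parametrized, after the usual choice of roots of unity, by the finite group
\[
A_w(p)=\{t\in\widehat{T}(\C): t^p=w(t)\}.
\]
We use the same letter for $t$ and its image in $T$, and call $t$ \emph{strongly regular} if this image has trivial stabilizer in $W$. Then $w$ is determined by $t$ and $p$, and we call it the \emph{Weyl element} of $t$. The Deligne--Lusztig character of a strongly regular $t$ is, up to sign, an irreducible representation $\tau(t)$ of $G(\F_p)$, with
\begin{equation}\label{dimension}
\dim\tau(t)=\frac{|G(\F_p)|}{p^{\nu}\,|A_w(p)|},
\end{equation}
where $\nu$ is the number of positive roots. We have $\tau(t)\simeq\tau(t')$ if and only if $t'\in Wt$, and $\tau(t)$ is cuspidal when $w$ is elliptic, for example when $w=-1$. We say that $\pi_p$ \emph{contains} $\tau(t)$ if $\tau(t)$ occurs in the restriction of $\pi_p$ to $G(\Z_p)$.

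\section{Galois representations for the classical groups}\label{s2}

We need very little about the Galois representations, and it is convenient to isolate it.

\begin{defi}\label{hyp}
The pair $(G,\xi)$ \emph{has Galois representations} if there is an integer $\kappa$ with the following property. Let $\pi\in\cA$ contain some $\tau(t)$, with $t$ strongly regular, at some odd prime. Then for each prime $\ell$ and each isomorphism $\iota:\overline{\Q}_\ell\simeq\C$ there is a continuous homomorphism $\rho_{\pi,\iota}:G_\Q\to H(\overline{\Q}_\ell)$ such that:
\begin{enumerate}
\item if $p\neq\ell$ and $\pi_p^{G(\Z_p)}\neq0$, then $\rho_{\pi,\iota}$ is unramified at $p$ and matches the Satake parameter of $\pi_p$;
\item if $\pi_\ell^{G(\Z_\ell)}\neq0$, then $\Ad\rho_{\pi,\iota}$ is crystalline at $\ell$ with Hodge--Tate weights in $[-\kappa,\kappa]$;
\item if $p\neq\ell$ is odd and $\pi_p$ contains $\tau(t)$ with $t$ strongly regular, then $\rho_{\pi,\iota}(I_p)$ is conjugate to the cyclic subgroup of $T$ generated by $t$.
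\end{enumerate}
\end{defi}

The cyclic group in $iii)$ does not depend on the choice of roots of unity. The next theorem collects known results.

\begin{theo}\label{galois}
If $G$ is $\SO(2n+1)$, $\Sp(2n)$ or $\GSp(2n)$, then $(G,\xi)$ has Galois representations for every $\xi$.
\end{theo}

\begin{proof}
Let first $G=\SO(2n+1)$ or $\Sp(2n)$. Arthur \cite{Art} attaches to $\pi$ a parameter $\psi=\boxplus_i\,\Pi_i[d_i]$, where the $\Pi_i$ are self-dual cuspidal representations of general linear groups. They are unramified at every $p$ with $\pi_p^{G(\Z_p)}\neq0$. The restriction of $\psi_p$ to $I_p$ is that of the parameter of the supercuspidal support of $\pi_p$ \cite{Moe}.

Suppose that $p$ is odd and that $\pi_p$ contains $\tau(t)$. By \cite{MP}, its supercuspidal support is a depth zero representation of the Levi subgroup in which $T_w$ is elliptic, and it contains the Deligne--Lusztig representation of that Levi subgroup attached to $t$. The restriction to inertia of the parameter of such a representation is computed in \cite{BH} for the general linear factors and in \cite{LS} for the classical factor. The outcome is that $\psi_p(I_p)$ is generated by $t$, acting in the standard representation of $\widehat{G}$. As $t$ is strongly regular, its eigenvalues there are distinct. Hence all $d_i$ are $1$, and the monodromy operator at $p$ is zero.

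The infinitesimal character of $\boxplus_i\Pi_{i,\infty}$ is determined by $\xi$. It is regular, and it is half-integral for $\SO(2n+1)$ and integral for $\Sp(2n)$. So $\Pi_i$ or $\Pi_i\otimes|\det|^{1/2}$ is regular algebraic, and has Galois representations satisfying local-global compatibility, crystalline at $\ell$ when $\Pi_{i,\ell}$ is unramified (\cite[Theorem 2.1.1]{BLGGT} and \cite{Car}). By \cite{BC}, after suitable Tate twists they are all symplectic with multiplier the inverse cyclotomic character in the first case, and all orthogonal with trivial multiplier in the second. Their sum takes values in $\GSp(2n)$, respectively $\mathrm{O}(2n+1)$. Its projection to $H$ is $\rho_{\pi,\iota}$.

For $G=\GSp(2n)$, choose a cuspidal representation $\pi'$ of $\Sp(2n,\A)$ occurring in the restriction of the forms in $\pi$, as in \cite[Section 2]{KS}, and put $\rho_{\pi,\iota}=\rho_{\pi',\iota}$. The constituents of the restriction of $\pi_p$ to $\Sp(2n,\Q_p)$ have a common parameter \cite{Xu}, and $\tau(t)$ restricts to the representation of $\Sp(2n,\F_p)$ attached to the image of $t$ in $T$. So the three properties follow from the previous case.
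\end{proof}

\begin{rema}\label{arthur}
The results of \cite{Art} were published subject to several references then unavailable. By \cite{AGIKMS} these reduce to the twisted weighted fundamental lemma. Our applications to classical groups inherit this dependence through Theorem \ref{galois}, and through nothing else.
\end{rema}

A finite subgroup $\Gamma\subset H(\overline{\F}_\ell)$ is called \emph{large} if
\[
[H^F,H^F]\subset\Gamma\subset H^F,
\]
where $F$ is the Frobenius endomorphism of a form of $H$ over a finite field $\F_q$. The Suzuki and Ree groups are not large in this sense. Each $\rho_{\pi,\iota}$ has conjugates with values in $H(\overline{\Z}_\ell)$. We say that $\pi$ is \emph{exceptional} at $\iota$ if one of them has a reduction whose image is not large. Let $\cE\subset\cA$ be the set of $\pi$ that are exceptional at some $\iota$. We also put in $\cE$ every $\pi$ to which Definition \ref{hyp} does not apply; this only makes our upper bounds stronger.

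For $G=\GSp(4)$ we have $H=\SO(5)=\PGSp(4)$, and $\rho_{\pi,\iota}$ is the projectivization of the usual four-dimensional representation. We then recover the notion of exceptional prime of \cite{DZ}. (The subgroup $A_6$ of $\Sp(4,\F_2)$ will not arise, since all the images we obtain have order divisible by a prime greater than $16$.)

\section{Generic tame inertia}\label{s3}

In arbitrary rank we cannot go through a list of maximal subgroups. We use instead the following theorem of Larsen and Pink \cite[Theorems 0.5 and 0.6]{LP}.

\begin{theo}\label{lp}
There is a representation $V$ of $H$ over $\Z$ with the following property. Let $\ell$ be any prime and $\Gamma\subset H(\overline{\F}_\ell)$ a finite subgroup such that every $\Gamma$-stable subspace of $V\otimes\overline{\F}_\ell$ is $H$-stable. Then $[H^F,H^F]\subset\Gamma\subset H^F$ for an endomorphism $F$ which is either the Frobenius of a form of $H$ over a finite field, or defines a Suzuki or Ree group.
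\end{theo}

Let $U=\bigoplus_j\wedge^jV$. We call an algebraic subgroup $M\subsetneq H_{\overline{\F}_\ell}$ \emph{special} if it is the stabilizer, with its reduced structure, of a line in $U\otimes\overline{\F}_\ell$. A finite group that lies in no special subgroup satisfies the hypothesis of Theorem \ref{lp}.

Let $\cX$ be the finite set of nontrivial characters of $T$ that are a quotient of two weights of $U$ or a quotient of two roots. An element $t$ of $T$, over any field, with $\chi(t)\neq1$ for all $\chi\in\cX$ has trivial stabilizer in $W$, because every $w\neq1$ moves some root. Its centralizer in $H$ is then $T$.

Put $a=3$ if $H$ has type $G_2$, and $a=2$ otherwise. Let $\cR$ be the set of primes $r\equiv1 \bmod 16e$ such that $a$ is not a fourth power modulo $r$. The field $\Q(a^{1/4})$ is not abelian, so $\cR$ has positive density by Chebotarev's theorem. For $r\in\cR$ the order of $a$ modulo $r$ is divisible by $8$.

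\begin{defi}
An element $t\in A_w(p)$ is \emph{generic} if, for every $\chi\in\cX$, the order of $\chi(t)$ is divisible by at least two distinct primes of $\cR$. The type $\tau(t)$ is then also called generic.
\end{defi}

Generic elements are strongly regular. We ask for two primes so that one of them survives reduction modulo any $\ell$.

\begin{lemm}\label{atp}
Let $p\neq\ell$ and let $\rho:G_{\Q_p}\to H(\overline{\Z}_\ell)$ be continuous. Suppose that $\rho(I_p)$ is conjugate in $H(\overline{\Q}_\ell)$ to the group generated by a generic $t\in A_w(p)$. Then:
\begin{enumerate}
\item $\overline{\rho}(I_p)$ has order divisible by a prime of $\cR$, and its centralizer is a maximal torus $T_p$ containing it;
\item a Frobenius element normalizes $T_p$ and acts on it by a conjugate of $w$;
\item every special subgroup containing $\overline{\rho}(I_p)$ contains $T_p$.
\end{enumerate}
\end{lemm}

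\begin{proof}
Let $g$ be a generator of $\rho(I_p)$ conjugate to $t$. Write $g=g'g''$, where $g'$ and $g''$ are powers of $g$ of order prime to $\ell$ and a power of $\ell$ respectively, and let $t'$ be the power of $t$ corresponding to $g'$. The reduction $s$ of $g'$ is semisimple and has the same trace as $\overline{t'}$ in every Weyl module, so it is conjugate to $\overline{t'}$. For $\chi\in\cX$, the order of $\chi(\overline{t'})$ is the prime-to-$\ell$ part of the order of $\chi(t)$, and is divisible by a prime of $\cR$. Hence the centralizer $T_p$ of $s$ is a maximal torus. The reduction of $g''$ is a unipotent element of $T_p$, so it is trivial. This gives $i)$.

An arithmetic Frobenius conjugates $s$ to $s^p$, and so normalizes $T_p$. As $w$ is the only element of $W$ sending $\overline{t'}$ to its $p$-th power, we get $ii)$.

Distinct weights of $T_p$ in $U$ take distinct values at $s$. A line stable under $s$ thus lies in a single weight space, and is stable under $T_p$. This proves $iii)$.
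\end{proof}

\begin{lemm}\label{atl}
There is a constant $\ell_0\geq2$, depending only on $H$ and $\kappa$, with the following property. Let $\ell>\ell_0$, and let $\rho:G_{\Q_\ell}\to H(\overline{\Z}_\ell)$ be such that $\Ad\rho$ is crystalline with Hodge--Tate weights in $[-\kappa,\kappa]$. If a special subgroup $M$ contains $\overline{\rho}(I_\ell)$, then every character $M/M^\circ\to\{\pm1\}$ is trivial on $\overline{\rho}(I_\ell)$.
\end{lemm}

\begin{proof}
Such a character is trivial on wild inertia, because $\ell$ is odd. Choose $\sigma\in I_\ell$, of pro-order prime to $\ell$, lifting a topological generator of tame inertia. It suffices to show that the semisimple element $s=\overline{\rho}(\sigma)$ lies in $M^\circ$.

Regard $H$ as a closed subgroup of $\GL(\Lie H)$. Put $m=(\dim H)!$, and let $z$ be the value at $\sigma$ of a fundamental character of level $m$. It generates $\F_{\ell^m}^\times$. If $\ell>2\kappa+2$, Fontaine--Laffaille theory \cite[Theorem 5.3]{FL} shows that every eigenvalue of $s$ has the form $z^{h_0+h_1\ell+\cdots+h_{m-1}\ell^{m-1}}$ with $|h_i|\leq\kappa$. Choose a basis of eigenvectors, and define $\phi:\mathbb{G}_m^m\to\GL(\Lie H)$ by letting $(x_i)$ act on each of them through the corresponding monomial $\prod x_i^{h_i}$. Then $s=\phi(z,z^\ell,\ldots,z^{\ell^{m-1}})$.

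The group $M$ is defined by the equations of $H$ and by linear relations among the matrix coefficients of $U$. These are polynomials in the matrix entries and $\det^{-1}$, of degree bounded independently of $\ell$ and $M$. Their pullbacks by $\phi$ are Laurent polynomials with exponents bounded by a constant $B=B(H,\kappa)$, and they vanish at $(y,y^\ell,\ldots,y^{\ell^{m-1}})$ for every $y\in\F_{\ell^m}^\times$. If $\ell>2B+1$, distinct monomials with exponents bounded by $B$ define distinct characters of $\F_{\ell^m}^\times$. By linear independence of characters the pullbacks vanish identically. So the connected group $\phi(\mathbb{G}_m^m)$ lies in $M$, and $s\in M^\circ$.
\end{proof}

\section{A criterion for large image at every prime}\label{s4}

Let $P$ and $\Sigma$ be disjoint finite sets of primes, with $\Sigma$ containing all primes up to $\ell_0$.

\begin{defi}\label{free}
A family $(w_p)_{p\in P}$ of elements of $W$ is \emph{unconstrained} outside $\Sigma$ if $P$ is nonempty and the following hold for every $q\in P$.
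\begin{enumerate}
\item No proper subgroup of $W$ contains a conjugate of $w_p$ for all $p\in P\setminus\{q\}$.
\item There is no pair $(\epsilon,d)$, consisting of a nontrivial character $\epsilon:W\to\{\pm1\}$ and a squarefree integer $d$ (of either sign, possibly $1$) with all prime factors in $\Sigma\cup\{q\}$, such that $\epsilon(w_p)=\left(\frac{d}{p}\right)$ for all $p\in P\setminus\{q\}$.
\end{enumerate}
\end{defi}

This condition does not mention $\ell$. The omission of one prime $q$ is there to cover the case $\ell\in P$.

\begin{theo}\label{criterion}
For each $p\in P$ let $t_p\in A_{w_p}(p)$ be generic, and suppose that $(w_p)_{p\in P}$ is unconstrained outside $\Sigma$. Let $\ell$ be any prime and let $\rho:G_\Q\to H(\overline{\Z}_\ell)$ be a continuous homomorphism such that:
\begin{enumerate}
\item $\rho$ is unramified outside $P\cup\Sigma\cup\{\ell\}$;
\item if $\ell\notin P\cup\Sigma$, then $\Ad\rho$ is crystalline at $\ell$ with Hodge--Tate weights in $[-\kappa,\kappa]$;
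\item for $p\in P\setminus\{\ell\}$, the group $\rho(I_p)$ is conjugate to the group generated by $t_p$.
\end{enumerate}
Then the image of $\overline{\rho}$ is large.
\end{theo}

\begin{proof}
Let $\Gamma$ be the image. Take $q=\ell$ if $\ell\in P$, and any $q\in P$ otherwise. Put $P'=P\setminus\{q\}$. This set is nonempty by Definition \ref{free}.$i)$, and Lemma \ref{atp} applies at each of its primes. We first suppose that $\Gamma$ lies in a special subgroup $M$, and exclude in turn the possibilities for $M$.

\subsection{Subgroups of smaller rank}

For $p\in P'$, Lemma \ref{atp}.$iii)$ gives $T_p\subset M^\circ$. So $M$ has the same rank as $H$. After conjugating $\overline{\rho}$ and $M$, we may assume that $T\subset M^\circ$.

\subsection{Subgroups with smaller Weyl group}

Let $W_M=N_M(T)/T\subset W$. For $p\in P'$, let $\varphi_p\in\Gamma$ be the image of a Frobenius element, and choose $m_p\in M^\circ$ with $m_pT_pm_p^{-1}=T$. By Lemma \ref{atp}.$ii)$, the element $m_p\varphi_pm_p^{-1}$ lies in $N_M(T)$ and its class in $W$ is conjugate to $w_p$. Definition \ref{free}.$i)$ now gives $W_M=W$. In particular $M$ is not contained in a proper parabolic subgroup.

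\subsection{Disconnected subgroups}

It remains to treat the case $W_M=W$. This includes the normalizer of a maximal torus and, when $H=\PGSp(2n)$ and $\ell=2$, the orthogonal groups.

Let $\Phi_M$ be the set of roots of $H$ occurring in $\Lie M$. It is stable under $W$, and it is not the set of all roots, because $\dim M<\dim H$. As $W$ is transitive on the roots of a given length, there is a length such that no root of that length lies in $\Phi_M$. Let $\epsilon$ be the character of $W$ equal to $-1$ on the reflections in roots of this length, and to $1$ on the other reflections.

The group $W_{M^\circ}=N_{M^\circ}(T)/T$ is generated by reflections in roots of $\Phi_M$ \cite[Theorem 7.1.9]{Sp}, so $\epsilon$ is trivial on it. The conjugacy of maximal tori gives $M=M^\circ N_M(T)$, hence $M/M^\circ\simeq W/W_{M^\circ}$. We may therefore regard $\epsilon$ as a character of $M/M^\circ$. The composite $\epsilon\circ\overline{\rho}$ is the character of a field $\Q(\sqrt d)$, with $d$ squarefree and possibly equal to $1$.

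For $p\in P'$ we have $\overline{\rho}(I_p)\subset T_p\subset M^\circ$, so $p\nmid d$. If $\ell\notin P\cup\Sigma$, then $\ell>\ell_0$ and $\ell\nmid d$ by Lemma \ref{atl}. Hence all prime factors of $d$ lie in $\Sigma\cup\{q\}$. But for $p\in P'$,
\[
\left(\frac dp\right)=\epsilon(\varphi_p)=\epsilon(m_p\varphi_pm_p^{-1})=\epsilon(w_p),
\]
which contradicts Definition \ref{free}.$ii)$.

\subsection{Suzuki and Ree groups}

We have shown that $\Gamma$ lies in no special subgroup. By Theorem \ref{lp}, it is large or is contained in a Suzuki or Ree group. In the second case $\ell=a$, and the order of that group is
\[
Q^2(Q^2+1)(Q-1),\qquad Q^3(Q^3+1)(Q-1)\qquad\text{or}\qquad Q^{12}(Q^6+1)(Q^4-1)(Q^3+1)(Q-1),
\]
where $Q=a^f$ with $f$ odd. By Lemma \ref{atp}.$i)$, some $r\in\cR$ divides $|\Gamma|$. Then $r$ divides $Q^{12}-1$, so the order of $a$ modulo $r$ divides $12f$. This is impossible, since that order is divisible by $8$. Hence $\Gamma$ is large.
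\end{proof}

\section{The distribution of Weyl elements}\label{s5}

We now show that the hypotheses of Theorem \ref{criterion} hold for most types. We begin with a single prime.

\begin{lemm}\label{local}
For each $\eta>0$ there is a set $\cP_\eta$ of primes greater than $\ell_0$, of density one, such that for $p\in\cP_\eta$ and every conjugation invariant $Y\subset W$,
\[
\mu_p\{\tau(t): t \text{ generic, with Weyl element in } Y\}\geq\frac{|Y|}{e}-\eta .
\]
\end{lemm}

\begin{proof}
Let $\Phi_j$ be the $j$-th cyclotomic polynomial and $R$ a large number. Consider the primes $p$ such that, for every $j\mid e$, the integer $\Phi_j(p)$ is divisible by at least two primes of $\cR$ greater than $R$. We claim that they have density one. Indeed, for $r\in\cR$ the condition $r\mid\Phi_j(p)$ has density at least $1/r$, since $r\equiv1\bmod j$. For finitely many distinct $r$ these conditions are independent, by Dirichlet's theorem, and $\sum_{r\in\cR}1/r$ diverges. The claim follows. Let $p$ be such a prime.

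Let $\Lambda$ be the character group of $\widehat{T}$, and fix $w\in W$ and $\chi\in\cX\subset\Lambda$. Letting $w$ act on $\Lambda$ by composition, the character group of $A_w(p)$ is $\Lambda/(p-w)\Lambda$. We have $\Lambda[1/e]=\bigoplus_{j\mid e}\Lambda_j$, where $\Lambda_j$ is a finitely generated torsion-free $\Z[1/e,\zeta_j]$-module on which $w$ acts as $\zeta_j$. Choose $j$ such that the component $\chi_j$ of $\chi$ is nonzero. Then $\chi_j\in\mathfrak{r}\Lambda_j$ for only finitely many maximal ideals $\mathfrak r$. We take $R$ larger than their residue characteristics, for all of the finitely many pairs $(w,\chi)$.

Let $r>R$ be a prime of $\cR$ dividing $\Phi_j(p)$. Then $\mathfrak r=(r,\zeta_j-p)$ is a maximal ideal, and $\chi$ has nonzero image under $\Lambda/(p-w)\Lambda\to\Lambda_j/\mathfrak r\Lambda_j$. So the order of $\chi$, as a character of $A_w(p)$, is divisible by $r$. Consequently the proportion of $t\in A_w(p)$ for which $\chi(t)$ has order prime to $r$ is at most $1/r$. Using two such primes for each $\chi$, we find that the proportion of non-generic elements in $A_w(p)$ is at most $2|\cX|/R$.

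By (\ref{dimension}), a strongly regular $t\in A_w(p)$ satisfies
\[
\mu_p(\tau(t))=\frac{|G(\F_p)|}{p^{2\nu}|A_w(p)|^2}=\frac{1+O(1/p)}{|A_w(p)|}.
\]
Each such type arises from exactly $e$ elements $t$. The measure in the statement is thus at least $(|Y|/e)(1-2|\cX|/R-O(1/p))$. It suffices to take $R$ large and to discard finitely many $p$.
\end{proof}

Fix $\eta$. Let $\omega_1(N)$ be the number of $p\in\cP_\eta$ with $p\,\Vert\, N$, and let $\omega_2(N)$ be the number of the other prime factors of $N$. To a type $\tau$ of level $N$ we attach the set
\[
P(\tau)=\{p\in\cP_\eta: p\,\Vert\, N \text{ and } \tau_p \text{ is generic}\}
\]
and the Weyl elements $w_p$ of the $\tau_p$, $p\in P(\tau)$, which are defined up to conjugacy. Let $\Sigma(\tau)$ consist of the remaining prime factors of $N$ and the primes up to $\ell_0$. We call $\tau$ \emph{good} if $(w_p)_{p\in P(\tau)}$ is unconstrained outside $\Sigma(\tau)$.

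\begin{prop}\label{prob}
The types of level $N$ that are not good have measure
\[
\ll (1+\omega_1(N))\,2^{\omega_2(N)}\,(1-\delta+2\eta)^{\omega_1(N)}.
\]
\end{prop}

\begin{proof}
Let $P_0$ be the set of the $\omega_1=\omega_1(N)$ primes $p\in\cP_\eta$ with $p\,\Vert\, N$. By Lemma \ref{local} with $Y=W$, each $\tau_p$ with $p\in P_0$ is non-generic with probability at most $\eta$. So $P(\tau)$ is empty with probability at most $\eta^{\omega_1}$. Otherwise, a type that is not good violates one of the conditions of Definition \ref{free} for some $q\in P_0$. We fix $q$.

Let $W'$ be a proper subgroup of $W$. If condition $i)$ fails for $W'$, then for no $p\in P_0\setminus\{q\}$ is $\tau_p$ generic with Weyl element outside the conjugates of $W'$. By Lemma \ref{local} and independence, this has probability at most $(1-\delta+\eta)^{\omega_1-1}$.

Now fix a nontrivial $\epsilon$, and a squarefree $d$ whose prime factors divide $N$ or are at most $\ell_0$. Suppose that condition $ii)$ fails for $(\epsilon,d)$, and let $p\in P_0\setminus\{q\}$. If $p\mid d$, then $p\in\Sigma(\tau)$, so $\tau_p$ is not generic; this has probability at most $\eta$. If $p\nmid d$, then $\tau_p$ is not a generic type with $\epsilon(w_p)=-\left(\frac dp\right)$; this has probability at most $1/2+\eta$. Multiplying these probabilities and summing over $d$ gives
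\[
\ll 2^{\omega_2(N)}\,(\eta+\tfrac12+\eta)^{\omega_1-1}.
\]
We conclude by summing over $q$, $W'$ and $\epsilon$, and using $\delta\leq1/2$.
\end{proof}

\section{Almost all automorphic representations have no exceptional primes}\label{s6}

We can now prove the main result.

\begin{theo}\label{main}
Suppose that $(G,\xi)$ has Galois representations, as is the case when $G$ is $\GSp(2n)$, $\Sp(2n)$ or $\SO(2n+1)$. Then for every $\varepsilon>0$ and all large $X$,
\[
\sum_{N\leq X}n_N(\cE)\ll \frac{X^{\dim G+1}}{(\log X)^{\delta-\varepsilon}}\qquad\text{and}\qquad\sum_{N\leq X}n_N(\cA)\gg X^{\dim G+1}.
\]
In particular, the proportion of eigenforms of level at most $X$ that have an exceptional prime tends to zero. For $\GSp(4)$ it is $O((\log X)^{-1/2+\varepsilon})$.
\end{theo}

\begin{proof}
Suppose that $\pi_f^{K(N)}$ contains a good type $\tau$. By Definition \ref{hyp}, for every $\ell$ and $\iota$, every conjugate of $\rho_{\pi,\iota}$ with values in $H(\overline{\Z}_\ell)$ satisfies the hypotheses of Theorem \ref{criterion}, with $P=P(\tau)$ and $\Sigma=\Sigma(\tau)$. Hence $\pi\notin\cE$. Propositions \ref{count}.$i)$ and \ref{prob} then give, for every $N$,
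\begin{equation}\label{level}
n_N(\cE)\ll|G(\Z/N)|\,2^{\omega_2(N)}\,(1-\delta+3\eta)^{\omega_1(N)}.
\end{equation}

We use a standard mean value estimate \cite[Theorem 01]{HT}: if $f$ is multiplicative and $0\leq f\leq2$ on prime powers, then
\[
\sum_{N\leq X}f(N)\ll\frac{X}{\log X}\exp\Big(\sum_{p\leq X}\frac{f(p)}p\Big).
\]
As $G$ is split, $|G(\Z/N)|\leq N^{\dim G}$. Therefore, if $f(p)$ has mean value $\theta$ over the primes,
\begin{equation}\label{mean}
\sum_{N\leq X}|G(\Z/N)|\,f(N)\ll X^{\dim G+1}(\log X)^{\theta-1+o(1)}.
\end{equation}
The multiplicative function in (\ref{level}) has $\theta=1-\delta+3\eta$, because $\cP_\eta$ has density one. Taking $\eta$ small gives the upper bound.

For the lower bound, take $\eta<1/(2e)$. A generic type with Weyl element $-1$ is cuspidal, so Lemma \ref{local} gives $\mu_N(\cT_0)\leq(1-1/(2e))^{\omega_1(N)}$. By (\ref{mean}),
\[
\sum_{N\leq X}|G(\Z/N)|\,\mu_N(\cT_0)=o(X^{\dim G+1}).
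\]
Counting the points of the big cell gives $|G(\Z/N)|\geq N^{\dim G}(\varphi(N)/N)^{\dim\widehat{T}}$, where $\varphi$ is Euler's function. So $\sum_{N\leq X}|G(\Z/N)|\gg X^{\dim G+1}$, and Proposition \ref{count}.$ii)$ completes the proof.
\end{proof}

In classical terms we obtain the following statement, where $\Gamma(N)$ is the principal congruence subgroup of $\Sp(2n,\Z)$.

\begin{coro}\label{siegel}
Let $n\geq1$ and $k>n+1$. Let $E_k(N)\subset S_k(\Gamma(N))$ be the span of the Siegel cusp eigenforms of genus $n$ that have an exceptional prime. Then
\[
\sum_{N\leq X}\dim E_k(N)\ll(\log X)^{-\delta+\varepsilon}\sum_{N\leq X}\dim S_k(\Gamma(N)).
\]
\end{coro}

\begin{proof}
These forms generate cuspidal representations of $G=\Sp(2n)$ whose infinite component is a fixed holomorphic discrete series. This is cohomological for some $\xi$, so $\dim E_k(N)\leq n_N(\cE)$. On the other hand $\dim S_k(\Gamma(N))\gg|G(\Z/N)|$ for large $N$, by the dimension formula of \cite{Wak}.
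\end{proof}

Khare, Larsen and Savin \cite{KLS, KLS2} constructed, for given $\ell$ and $b$, automorphic representations that realize symplectic and odd orthogonal groups over some $\F_{\ell^s}$ with $b\mid s$ as Galois groups over $\Q$. This divisibility also holds for almost all forms.

\begin{coro}
Let $G$ be $\GSp(2n)$, $\Sp(2n)$ or $\SO(2n+1)$, and fix a prime $\ell$ and an integer $b\geq1$. For all but a vanishing proportion of the eigenforms of level at most $X$, the image of $\overline{\rho}_{\pi,\iota}$ is large over a field $\F_{\ell^s}$ with $b\mid s$, for every $\iota:\overline{\Q}_\ell\simeq\C$.
\end{coro}

\begin{proof}
By Zsigmondy's theorem there is an odd prime $r\neq\ell$ such that the order of $\ell$ modulo $r$ is divisible by $2b\cdot n!$. Fix a root $\alpha$ of $H$ and take $\eta\leq1/(4e)$. Let $p\in\cP_\eta$ be large, with $p\equiv1\bmod r$. The order of $\alpha(t)$ is prime to $r$ for a proportion at most $1/r$ of the $t\in A_1(p)$. By Lemma \ref{local} with $Y=\{1\}$, the generic types $\tau(t)$ for which $r$ divides the order of $\alpha(t)$ have measure at least $1/(3e)$. Such primes $p$ have positive density. By Proposition \ref{count}.$i)$, (\ref{mean}) and Theorem \ref{main}, almost every form contains one of these types at some $p\neq\ell$ and lies outside $\cE$.

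For such a form the image is large, over $\F_{\ell^s}$ say, and its order is divisible by $r$. Thus $r$ divides $|H(\F_{\ell^s})|=\ell^{sn^2}\prod_{i=1}^n(\ell^{2is}-1)$. So $2b\cdot n!$ divides $2is$ for some $i\leq n$, and $b\mid s$.
\end{proof}

\begin{rema}
The estimate (\ref{level}) holds level by level, but it is useful only when $N$ has many prime factors. The exponent $\delta$ is the limit of our criterion. For a suitable proper subgroup $W'$, a generic type at $p$ has its Weyl element in a conjugate of $W'$ with probability close to $1-\delta$, and Theorem \ref{criterion} says nothing when this happens at every $p\mid N$. We do not know the true order of $\sum_{N\leq X}n_N(\cE)$.
\end{rema}

\end{document}
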